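\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\CT}{\mathsf{CT}^-}
\newcommand{\KF}{\mathsf{KF}^-}
\newcommand{\FS}{\mathsf{FS}^-}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Acc}{\mathsf{Acc}}
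\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\dpt}{\mathsf{dp}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\Ot}{\widetilde{O}}

\title{Truth and Quasi-Linear Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enayat, Łełyk and Wcisło proved that the truth theories $\CT$, $\KF$ and $\FS$ over $\PA$ are feasibly reducible to $\PA$. We sharpen their polynomial bounds. A proof of length $n$ of an arithmetical sentence $\phi$ in $\CT$ or $\KF$ can be turned into a $\PA$-proof of length $(n+|\phi|^2)(\log n)^{O(1)}$. For $\FS$ the bound is $n^2(\log n)^{O(1)}$, and the exponent $2$ is optimal: $\FS$ has a quadratic speed-up over $\PA$. The reductions are verifiable in $\Sot$. They extend to every sequential theory that has full induction among its axioms, but not to every theory that merely proves it. This answers both questions left open by Enayat, Łełyk and Wcisło.
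\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Kotlarski, Krajewski and Lachlan \cite{KKL}, adding Tarski's compositional axioms to $\PA$, without extending induction, yields no new arithmetical theorems. Enayat and Visser \cite{EV} gave a model-theoretic proof that works over general base theories (see \cite{Ena} for recent work over $\ZF$). Leigh \cite{Leigh} gave a proof by cut elimination, with a superexponential bound on the cost of removing the truth predicate. Over finitely axiomatized base theories the cost really is non-elementary, by the work of Fischer \cite{Fischer}.

Enayat, Łełyk and Wcisło \cite{ELW} showed that $\PA$ behaves differently. The compositional theory $\CT[\PA]$, the Kripke--Feferman theory $\KF[\PA]$ and the Friedman--Sheard theory $\FS[\PA]$ are all \emph{feasibly reducible} to $\PA$: their proofs of arithmetical sentences can be converted into $\PA$-proofs in polynomial time. The polynomial is left unspecified. They asked whether conservativity is provable in Buss's theory $\Sot$ (Question A), and whether feasible reducibility holds over every sequential theory that proves full induction on its numbers (Question B).

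Our main result gives an explicit bound, over a general base theory and verifiably in $\Sot$. Write $\Ot(g)$ for $O(g\log^c g)$ with $c$ constant. A \emph{base theory} (Definition \ref{def:base}) is a sequential theory whose axioms form a \emph{core} of finitely many sentences and schemes, induction among them, together with an arbitrary set of \emph{special axioms}. Thus $\PA$ has no special axioms.

\begin{theorem}\label{thm:upper}
Let $\B$ be a base theory and let $\Th$ be $\CT$, $\KF$ or $\FS$. There is a polynomial-time function $f$ that maps each $\Th[\B]$-proof $\pi$ of a truth-free sentence $\phi$ to a $\B$-proof of $\phi$, with
\[ |f(\pi)|=\Ot(n+m^2). \]
Here $n=|\pi|$, and $m\le n$ is the total length of the following lines of $\pi$: the conclusion, the special axioms, and the lines obtained by the rules \textup{NEC} and \textup{CONEC} of $\FS$. Moreover, $\Sot$ proves that $f(\pi)$ is a proof of $\phi$ from the core and the special axioms occurring in $\pi$.
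\end{theorem}

For $\CT[\PA]$ and $\KF[\PA]$ we have $m=|\phi|$. For $\FS[\PA]$ the bound can be quadratic in $n$ even when $\phi$ is short, and this is unavoidable. Let $\PA_k$ be Robinson's $\Q$ with the induction axioms of depth at most $k$. Let $\kappa_k$ be the sentence $\Con(\PA_{\num k})$, which has length $O(\log k)$.

\begin{theorem}\label{thm:lower}
The sentence $\kappa_k$ has an $\FS[\PA]$-proof of length $\Ot(k)$, with a single application of \textup{NEC}. Every proof of $\kappa_k$ in $\PA$, $\CT[\PA]$ or $\KF[\PA]$ has length $\Omega(k^2)$.
\end{theorem}

Together the two theorems determine the exponents. Let $\|\phi\|_{\Th}$ be the length of a shortest $\Th$-proof of $\phi$.

\begin{corollary}\label{cor:exp}
The maximum of $\|\phi\|_{\PA}$ over arithmetical sentences with $\|\phi\|_{\Th[\PA]}\le n$ and $|\phi|\le\sqrt n$ is $n^{1+o(1)}$ for $\Th=\CT,\KF$, and $n^{2+o(1)}$ for $\Th=\FS$. For $\FS$ the restriction on $|\phi|$ can be dropped.
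\end{corollary}

Theorem \ref{thm:upper} answers Question A positively. It also answers Question B positively whenever the induction axioms have feasibly constructible proofs (Corollary \ref{cor:AB}). Mere provability is not enough.

\begin{theorem}\label{thm:counter}
There is a polynomial-time decidable axiomatization $\B$ of the theorems of $\PA$ over which $\CT[\B]$, $\KF[\B]$ and $\FS[\B]$ have exponential speed-up.
\end{theorem}

The exponents refer to the number of symbols in an ordinary Hilbert calculus. We do not know whether the logarithmic factors, or the term $|\phi|^2$ for $\CT$ and $\KF$, can be removed.

The plan of the upper bound, formalized conservativity followed by reflection, is that of \cite{ELW}, where it is credited to Pakhomov. We make each step economical. Proofs of length $n$ need formulae of depth only about $\sqrt n$, an observation due to Krajíček \cite{Kra}. Pudlák's partial satisfaction predicates \cite{Pud86,Pud87,Pud98} handle that depth at cost $\Ot(n)$. The given proof can be checked inside $\B$ at the same cost. The lower bound exploits the fact that NEC converts a deep formula into a numeral at linear cost, after which Fischer's method of reasoning on a cut applies to it.

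Section \ref{sec:stage} sets up the arithmetical tools. Section \ref{sec:personae} defines the truth theories and proves their conservativity in the form we need. Section \ref{sec:main} proves the theorems, and Section \ref{sec:open} lists open questions. The Appendix contains the technical verifications.

\section{Setting the stage: short formulae and short proofs}\label{sec:stage}

\subsection{Proofs and base theories}

The logical primitives are $\neg,\vee,\exists$. The calculus has finitely many propositional schemes, finitely many equality axioms, and the scheme $\psi[t/v]\to\exists v\psi$. Its rules are modus ponens and the rule from $\psi\to\chi$ to $\exists v\psi\to\chi$, for $v$ not free in $\chi$. Formulae are written in Polish notation, with variables indexed in binary, and a proof is a sequence of formulae. Both are binary strings, and $|\cdot|$ denotes length. The \emph{depth} $\dpt(\psi)$ is the height of the syntactic tree of $\psi$, with atomic formulae as leaves.

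\begin{definition}\label{def:base}
A \emph{scheme} over a language $\La$ is a sentence $\Xi$ of $\La\cup\{P\}$ containing an atom $P(\bar x)$ with distinct variables $\bar x$. To form an instance, rename the variables of $\Xi$ injectively and choose an $\La$-formula $\theta$ whose free variables other than $\bar x$ do not occur in $\Xi$. Then replace each $P(\bar t)$ by $\theta[\bar t/\bar x]$, provided no variable is captured. As in \cite{ELW}, the parameters of $\theta$ are left free.

A \emph{base theory} $\B$ has a finite language $\La$ containing $0,S,+,\times$, and a distinguished formula $N(x)$. Its axioms consist of a \emph{core} of finitely many sentences and schemes, and an arbitrary set of further sentences, the \emph{special axioms}. The core contains the scheme of induction on $N$. It proves $\Q$ on $N$, and it proves Pudlák's sequentiality axiom: for a definable total function $(x)_i$, every $x$, $y$ and $i\in N$ admit a $z$ with $(z)_i=y$ and $(z)_j=(x)_j$ for all $j<i$.
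\end{definition}

The core proves every theorem of $\PA$ relativized to $N$. It also handles \emph{assignments}, which are finite sequences of arbitrary objects, with default value $0$. We write $t^a$ for the value of the term $t$ under $a$, and $b\sim_v a$ if $a$ and $b$ agree off the variable $v$. Fix a finite set $\B_0$ of sentences provable from the core. It is to contain $\Q$ on $N$ and the finitely many elementary facts about syntax, assignments and values used in Lemma \ref{lem:sat} and Section \ref{sec:personae}. All implicit constants depend only on the core.

A string $w=w_0\dots w_{k-1}$ is identified with the number $2^k+\sum_i w_i2^i$. Define terms $w[z]$ by
\[ \varepsilon[z]=z,\qquad (bw)[z]=\num b+\num 2\times w[z]\quad(b=0,1). \]
Then $\qcr w:=w[\num1]$ is the binary numeral for $w$, and $(uv)[z]$ is literally the term $u[v[z]]$. The binary numeral for a number $k$ is written $\num k$.

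\begin{convention}
A \emph{template} is a fixed proof from the core, possibly with extra predicate letters that are allowed in the schemes. Substituting formulae for these letters, and terms for free variables of the conclusion, gives a proof with $O(1)$ lines. Variables are always renamed apart. A fresh variable costs logarithmically many bits, which the notation $\Ot$ absorbs.
\end{convention}

\subsection{The depth of proofs}

The following is a form of Krajíček's bound \cite{Kra}. Its proof goes through in $\PA$.

\begin{lemma}\label{lem:depth}
There is an integer $c$ with the following property. For every sequence $\pi$ of formulae of total length $n\ge1$ and every $h$, there is a map $\psi\mapsto\psi^*$ such that:
\begin{enumerate}
\item[(a)] $\psi^*=\psi$ if $\dpt(\psi)\le h$;
\item[(b)] $\dpt(\psi^*)\le h+c\sqrt n$ for all $\psi$;
\item[(c)] if a line of $\pi$ is an instance of a logical scheme or a core scheme, or follows from earlier lines by a logical rule, then the same holds after starring.
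\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ bound the depths of the schemes and of the patterns of the two rules. Call a subformula of a line \emph{shallow} if it occurs within distance $k$ of the root. A line has fewer than $2^{k+1}$ shallow subformulae, so their total length is $O(n)$. A formula of depth $j$ has length greater than $j$. Hence only $O(\sqrt n)$ distinct numbers are depths of shallow subformulae. Let $K$ consist of these numbers and $0,\dots,h$.

If $\dpt(\psi)\notin K$, let $\psi^*$ be $0=0$. Otherwise let $\psi^*=\psi$ for atomic $\psi$, and let $*$ commute with the main operation of a compound $\psi$. Then (a) is clear. The nodes retained along a branch have distinct depths in $K$, which gives (b).

Substitution of terms does not change depths, so $\psi[\bar t/\bar x]^*=\psi^*[\bar t/\bar x]$. Starring creates no free variables and no clashes of variables, and it keeps $\La$-formulae in $\La$. Every node displayed by a scheme or a rule is shallow, and hence retained. This gives (c).
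\end{proof}

\subsection{Short proofs for fast computations}

Our machines are deterministic and have finitely many binary stacks, with the inputs on separate stacks. They simulate multitape Turing machines with constant-factor delay. Let $\Acc_M(\bar x)$ be the usual formula saying that $M$ accepts $\bar x$.

\begin{lemma}\label{lem:comp}
Fix $M$. If $M$ accepts $\bar w$ within $t$ steps, where $t$ exceeds the total length of $\bar w$, then $\Acc_M(\qcr{\bar w})$ has a proof of length $O(t\log^2t)$ from a fixed finite part of the core.
\end{lemma}

The proof is in Section \ref{app:comp}. The syntactic properties we need, including that of being a proof, are decidable in quasi-linear time by machines whose correctness $\PA$ proves (Section \ref{app:syntax}). So their true instances have proofs of quasi-linear length.

\subsection{Satisfaction and reflection}

Let $F$ be a ternary predicate letter, read as ``the $\La$-formula $e$ has truth value $i\in\{0,1\}$ under $a$''. Let $\Phi(F)(e,a,i)$ say that Tarski's clause for the main operation of $e$ gives $e$ the value $i$ under $a$, when the values of its immediate subformulae are supplied by $F$. Atomic formulae get their actual values. For instance, the clause for $e=\exists v\,e'$ and $i=0$ is $\forall b\sim_v a\,F(e',b,0)$.

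The formula $\Phi(F)$ is positive in $F$. By a standard device (see \cite[Section 3]{Pud98}) we may assume that $F$ occurs in it just once. Put $\Phi(F)$ in prenex form, replace its atoms $F(\bar t_j)$ by $y_j=1$, and conjoin
\[ \forall\bar x\Bigl(\bigvee_j(y_j=1\wedge\bar x=\bar t_j)\to F(\bar x)\Bigr) \]
to the matrix. Finally, quantify the $y_j$ existentially at the end of the prefix.

Let $\Comp(F,u)$ say that $u$ is a string and that, for all $\La$-formulae $e$ of depth less than $|u|$ and all assignments $a$:
\begin{itemize}
\item exactly one of $F(e,a,0)$ and $F(e,a,1)$ holds;
\item $F(e,a,i)\leftrightarrow\Phi(F)(e,a,i)$ for $i=0,1$.
\end{itemize}
Let $\Sat_0$ be a contradictory formula, and let $\Sat_{j+1}$ be $\Phi(\Sat_j)$ with a new stock of bound variables. Then $|\Sat_d|=\Ot(d)$, and $\Sat_d$ has $O(1)$ free occurrences of its arguments.

\begin{lemma}[cf.\ \cite{Pud86,Pud98}]\label{lem:sat}
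$\Comp(\Sat_d,\qcr{1^d})$ has a proof from $\B_0$ of length $\Ot(d^2)$.
\end{lemma}

\begin{proof}
The case $d=0$ is vacuous. Assume $\Comp(F,u)$. Then $\Phi(F)$ agrees with $F$ below depth $|u|$. The value of $\Phi(X)$ at $e$ depends only on the values of $X$ at the immediate subformulae of $e$. So, up to and including depth $|u|$, the predicate $\Phi(F)$ is two-valued and agrees with $\Phi(\Phi(F))$. This gives a template
\[ \Comp(F,u)\to\Comp(\Phi(F),\num1+\num2\times u) \]
that uses no induction for $F$. Its instance with $F=\Sat_j$ and $u=\qcr{1^j}$ has length $\Ot(j)$. Chain these instances for $j<d$.
\end{proof}

\begin{lemma}\label{lem:tarski}
Let $\theta$ be $\Sat_d$, or a fixed formula in any language extending $\La$. For every $\La$-sentence $\sigma$ of depth less than $d$, the sentence
\[ \Comp(\theta,\qcr{1^d})\to\bigl(\forall a\,\theta(\qcr\sigma,a,1)\leftrightarrow\sigma\bigr) \]
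has a proof of length $\Ot(|\sigma|(|\sigma|+d))$ from a fixed finite part of the core.
\end{lemma}

This is proved in Section \ref{app:tarski}. Let $d_0$ exceed the depths of the equality axioms and of the members of $\B_0$.

\begin{lemma}\label{lem:refl}
There is a template proving the following. Suppose that $\Comp(F,u)$ and $|u|\ge d_0$. If $\sigma$ is an $\La$-sentence of depth less than $|u|$ that is derivable from $\B_0$ and core axioms of depth less than $|u|$, then $\forall a\,F(\sigma,a,1)$.
\end{lemma}

\begin{proof}
We reason in the core, with $F$ allowed in the schemes. Induction on formulae of depth less than $|u|$ shows that their $F$-values depend only on the values of their free variables, are invariant under renaming bound variables, and obey the substitution lemma.

The axioms in question are $F$-true under all assignments. For each of the finitely many fixed sentences, the equality axioms included, unfold $\Comp$ finitely many times and use the sentence itself. Now consider the instance of a scheme $\Xi$ given by a formula $e$, under an assignment $a$. Unfolding $\Comp$ and using the substitution lemma reduces its $F$-truth to $\Xi$ with $P(\bar y)$ read as $F(e,a[\bar y/\bar x],1)$. This is an instance of the scheme, with parameters. Substitution instances of all these axioms are then $F$-true as well.

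Free-cut elimination \cite{Buss98} is provable in $\PA$. It gives a sequent derivation of $\sigma$ from substitution instances of the axioms, in which every formula is a substitution instance of a subformula of an axiom or of $\sigma$. All these formulae have depth less than $|u|$. Induction along the derivation shows that every sequent is $F$-true under all assignments.
\end{proof}

\section{Dramatis personæ: truth over a sequential base}\label{sec:personae}

\subsection{$\CT$, $\KF$ and $\FS$}

We treat two settings together. In the \emph{arithmetical setting} of \cite{ELW}, $N$ is the whole domain and $\La$ adds only relation symbols to arithmetic. There $T$ is unary, a \emph{statement} is a sentence of $\La_T=\La\cup\{T\}$, and the \emph{instances} of $\exists v\psi$ are the sentences $\psi[\num x/v]$.

Over other base theories, objects need not have names. There $T$ is binary, and a statement is a pair $(\psi,a)$ of an $\La_T$-formula and an assignment. The instances of $(\exists v\psi,a)$ are the pairs $(\psi,b)$ with $b\sim_v a$, and connectives act on pairs with a common assignment. For a sentence $\psi$, the notation $T\qcr\psi$ then means $\forall a\,T(\qcr\psi,a)$.

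In both settings we write $Tp$ for a statement $p$. An atomic statement with predicate $T$ \emph{mentions} the value, or pair of values, of its arguments. Replace by a blank each maximal occurrence of a term that contains no bound variable. Write $p\approx q$ if $p$ and $q$ then become the same formula, and corresponding removed terms have equal values. Consider these axioms:
\begin{enumerate}
\item[(R)] if $p\approx q$, then $Tp\leftrightarrow Tq$;
\item[(C1)] an atomic $\La$-statement is in $T$ iff its relation holds of the values of its terms;
\item[(C2)] $T\neg p\leftrightarrow\neg Tp$;
\item[(C3)] $T(p\vee q)\leftrightarrow Tp\vee Tq$;
\item[(C4)] an existential statement is in $T$ iff one of its instances is.
\end{enumerate}

\begin{definition}
$\CT[\B]$ is $\B$ with these axioms for $\La$-statements. $\FS[\B]$ is $\B$ with these axioms for all statements, and with two rules for sentences $\psi$: from $\psi$ infer $T\qcr\psi$ (NEC), and conversely (CONEC).

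$\KF[\B]$ is $\B$ with (R), (C1), (C3), (C4) for all statements, and the following axioms:
\begin{itemize}
\item the negation of an atomic $\La$-statement is in $T$ iff the atom fails;
\item $T\neg\neg p\leftrightarrow Tp$, and $T\neg(p\vee q)\leftrightarrow T\neg p\wedge T\neg q$;
\item a negated existential statement is in $T$ iff the negations of all the instances are;
\item if $p$ mentions the statement $q$, then $Tp\leftrightarrow Tq$ and $T\neg p\leftrightarrow T\neg q$.
\end{itemize}
The schemes of $\B$ are never extended to formulae containing $T$.
\end{definition}

In the arithmetical setting these are the theories of \cite{ELW}. Axiom (R) is an equivalent form of their generalized regularity axiom.

\subsection{Conservativity}

We need conservativity as a single theorem of $\PA$. The length of its proof is irrelevant, so ordinary model theory will do. The constructions below adapt those of Cantini \cite{Cantini}, Enayat and Visser \cite{EV}, and Halbach \cite{Halbach}; for the arithmetical setting compare \cite[Section 4]{ELW}.

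\begin{proposition}\label{prop:cons}
Let $\Th$ be $\CT$, $\KF$ or $\FS$. Then $\PA$ proves that $\Th[A]$ is conservative over $A$ for every finite set $A\supseteq\B_0$ of $\La$-formulae.
\end{proposition}

\begin{proof}
Open axioms are read as their universal closures. We argue in $\mathsf{ACA}_0$, which is conservative over $\PA$ \cite[IX.1]{Simpson}. Models are countable and come with their elementary diagrams. To prove consistency it suffices to expand such a model by an arithmetically definable predicate satisfying the finitely many new axioms, by the strong soundness theorem \cite[II.8.10]{Simpson}.

The \emph{skeleton} of a statement is its tree of logical operations, with variables and atoms erased. We use the following facts, provable in $\B_0$. The relation $\approx$ is an equivalence relation that preserves skeletons. Equivalent atomic statements have the same predicate and the same argument values. If compound statements $p$ and $q$ are equivalent, then so are their corresponding propositional constituents, and each instance of $p$ is equivalent to an instance of $q$. Thus every clause above, applied to $\approx$-invariant sets, yields an $\approx$-invariant set.

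\smallskip\noindent\emph{The theory $\KF$.} Suppose $A+\neg\phi$ is consistent, and take a recursively saturated model $\M$ of it \cite[IX.4.2]{Simpson}. The right-hand sides of the $\KF$ clauses define a positive operator $\Gamma$ on sets of statements. Put $X_0=\varnothing$ and $X_{i+1}=\Gamma(X_i)$. These sets increase and are $\approx$-invariant, and $X_i$ is defined by an $\La$-formula computable from $i$.

Their union $X$ is a fixed point of $\Gamma$. Only the clause for $\neg\exists$ needs comment. If no $X_i$ contains all the negated instances of $p$, then recursive saturation gives a negated instance outside every $X_i$. So $(\M,X)\models\KF[A]+\neg\phi$.

\smallskip\noindent\emph{One compositional layer.} For predicates $T',R$ of the same arity as $T$, let $C(T',R)$ consist of (R) and (C1)--(C4) for $T'$ and all statements, together with the clause: if $p$ mentions $y$, then $T'p\leftrightarrow R(y)$. We claim that if $A'\supseteq\B_0$ is consistent and $T'$ is new, then $A'+C(T',R)$ is consistent.

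Start with $\M_0\models A'$. Suppose $\M_i$ is given, with a predicate $U_s$ for each skeleton $s\in\M_{i-1}$ (none if $i=0$). For each remaining skeleton $s\in\M_i$, add a predicate $U_s$ and the following axiom. The set $U_s$ is an $\approx$-invariant set of statements with skeleton $s$. Membership in it is given by the clause of $C(T',R)$ for the main operation of $s$, using the predicates $U_{s'}$ for the immediate subskeletons $s'$.

Any finitely many of these axioms can be satisfied in $\M_i$. Interpret the other new predicates as empty, and define the required $U_s$ by their clauses, in order of increasing depth. Invariance is preserved at each step. Hence all the axioms hold in an elementary extension $\M_{i+1}$ of $\M_i$, old predicates included. In the union of the chain, $T'=\bigcup_sU_s$ satisfies $C(T',R)$.

To carry out this recursion in $\mathsf{ACA}_0$, fix a countable coded $\omega$-model of $\mathsf{WKL}_0$ containing $A'$ \cite[VIII.2.11]{Simpson}. It satisfies the completeness theorem, so each $\M_i$ can be chosen inside it, with least index. This proves the claim.

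\smallskip\noindent\emph{The theories $\CT$ and $\FS$.} As $\CT[A]\subseteq\FS[A]$, it is enough to treat $\FS$. Suppose $A+\neg\phi$ is consistent. By the claim and induction on $k$, so is each theory
\[ A_k=A+\neg\phi+C(T_1,T_0)+\dots+C(T_k,T_{k-1}). \]
Write $\psi(T_j)$ for $\psi$ with $T_j$ in place of $T$. The usual induction on formulae shows that $A_k\vdash T_j\qcr\psi\leftrightarrow\psi(T_{j-1})$ for all $\La_T$-sentences $\psi$ and $1\le j\le k$.

Consider a line $\psi$ of an $\FS[A]$-proof, with $i$ applications of NEC and CONEC up to and including that line. By induction along the proof, $A_k\vdash\psi(T_j)$ whenever $i<j\le k-i$. Axioms and logical rules are immediate. NEC uses the hypothesis for $j-1$, and CONEC uses it for $j+1$. If the last line were $\phi$, then $A_{2i+1}$ would be inconsistent.
\end{proof}

\section{The main act: upper and lower bounds}\label{sec:main}

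\subsection{The reduction}\label{sec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\pi$ be a $\Th[\B]$-proof of $\phi$, of length $n$. Call a line \emph{exceptional} if it is not a logical, core or truth axiom and does not follow from earlier lines by a logical rule. We may take $m$ to be the total length of the lines that are exceptional or last. Let $\alpha_1,\dots,\alpha_r$ be the exceptional lines that are not obtained by NEC or CONEC. They are special axioms. Put
\[ \sigma=\alpha_1\to(\alpha_2\to\dots\to(\alpha_r\to\phi)), \]
so that $|\sigma|=O(m)$.

For a suitable constant $c_1$, the number $h=c_1m$ is at least $d_0$ and bounds the depths of all the following: the sentence $\sigma$, the finitely many fixed axioms, the exceptional lines, and the premises from which NEC or CONEC yields exceptional lines. With $c$ from Lemma \ref{lem:depth}, put
\[ d=h+c\lceil\sqrt n\,\rceil+1. \]
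Then $d=O(n)$ and $d^2=O(n+m^2)$.

Let $V$ be a machine which, on input $(\pi,\sigma,u)$, classifies the lines of $\pi$ as above. It checks that the $\alpha_i$ and the last line are $\La$-sentences, that $\sigma$ is as described, and that $u=1^d$. It does not need to recognize the special axioms of $\B$. By Section \ref{app:syntax}, it accepts our input in time $\Ot(n)$.

Now reason in $\PA$, assuming $\Acc_V(\pi,\sigma,u)$. Apply Lemma \ref{lem:depth} to $\pi$ and $h$. Starring leaves unchanged the conclusion, the fixed axioms, the $\alpha_i$, and the applications of NEC and CONEC that yield exceptional lines. So $\pi^*$ is a proof of $\phi$ in $\Th$ over the $\alpha_i$ and finitely many core axioms of depth less than $|u|$. By Proposition \ref{prop:cons} and the deduction theorem, $\sigma$ is derivable from $\B_0$ and those core axioms.

Combining this argument with Lemma \ref{lem:refl}, we obtain a single template with free variables $x,y,u$:
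\begin{equation}\label{eq:template}
\Acc_V(x,y,u)\wedge\Comp(F,u)\to\forall a\,F(y,a,1).
\end{equation}
The proof $f(\pi)$ consists of the following five parts.
\begin{center}
\begin{tabular}{lll}
Result & Source & Length\\ \hline
$\Acc_V(\qcr\pi,\qcr\sigma,\qcr{1^d})$ & Lemma \ref{lem:comp} & $\Ot(n)$\\
$\Comp(\Sat_d,\qcr{1^d})$ & Lemma \ref{lem:sat} & $\Ot(d^2)$\\
$\forall a\,\Sat_d(\qcr\sigma,a,1)$ & template \eqref{eq:template} & $\Ot(n)$\\
$\sigma$ & Lemma \ref{lem:tarski} & $\Ot(m(m+d))$\\
$\phi$ & the $\alpha_i$ and modus ponens & $O(m^2)$
\end{tabular}
\end{center}
The total is $\Ot(n+m^2)$. Each part is constructed in polynomial time. The verification in $\Sot$ is given in Section \ref{app:s12}.
\end{proof}

\begin{corollary}\label{cor:AB}
\begin{enumerate}
\item[(a)] $\Sot$ proves that $\CT[\PA]$, $\KF[\PA]$ and $\FS[\PA]$ are conservative over $\PA$.
\item[(b)] Let $\B$ be a sequential theory in a finite language. Suppose that $\B$-proofs of the instances of induction on its numbers can be found in polynomial time, as happens for $\ZF$ or when these instances are axioms. Then $\CT[\B]$, $\KF[\B]$ and $\FS[\B]$ are feasibly reducible to $\B$.
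\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the last assertion of Theorem \ref{thm:upper}. For (b), introduce the arithmetical function symbols by definitions if $\B$ lacks them, and formulate the truth theories in the resulting language. Let $\B'$ have as its core these definitions, $\Q$ on $N$, the sequentiality axiom and the induction scheme. Take the axioms of $\B$ as its special axioms. Theorem \ref{thm:upper} reduces $\Th[\B]$ to $\B'$. Eliminating finitely many defined function symbols, and replacing the core axioms by their $\B$-proofs, takes polynomial time.
\end{proof}

\subsection{Soundness on a cut}

For the rest of Section \ref{sec:main}, $\La$ is the language of arithmetic. The next lemma is a version of the argument behind Fischer's speed-up theorem \cite{Fischer}.

\begin{lemma}\label{lem:cut}
Let $\Th$ be any of the three truth theories, and let $A$ be a sufficiently large finite fragment of $\PA$. There is a formula $J$ such that $\Th[A]$ proves:
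\begin{enumerate}
\item[(a)] $J$ contains $0$ and is closed downwards and under $S,+,\times$;
\item[(b)] if $J(x)$, if $\sigma,\tau$ are $\La$-sentences such that $\sigma\to\tau$ has a purely logical $\La$-proof of length at most $x$, and if $T\sigma$, then $T\tau$.
\end{enumerate}
Moreover, $J(\num k)$ has $\Th[A]$-proofs of length polynomial in $\log k$. For $\La$-sentences $\sigma$, the equivalence $T\qcr\sigma\leftrightarrow\sigma$ has $\Th[A]$-proofs of length polynomial in $|\sigma|$.
\end{lemma}

\begin{proof}
Let $\psi[a]$ result from substituting numerals for the free variables of $\psi$ according to $a$. Let $J_0(x)$ be the conjunction of two assertions:
\begin{enumerate}
\item[(i)] (C2) holds for all $\La$-sentences of depth at most $x$;
\item[(ii)] $T(\psi[a])$ holds for every $a$ and every line $\psi$ of a purely logical $\La$-proof of length at most $x$.
\end{enumerate}
Clearly $J_0$ contains $0$ and is closed downwards. Assume $J_0(x)$. Assertion (i) for $x+1$ is automatic in $\CT$ and $\FS$. In $\KF$ it follows from the clauses for $\neg\neg$, $\neg\vee$ and $\neg\exists$.

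For (ii), only the last line of a proof of length at most $x+1$ needs checking. The equality axioms are fixed sentences, and are true by finitely many unfoldings. Propositional axioms and modus ponens are handled by (C2) and (C3), and the quantifier rule by these and (C4). For the axiom $\psi[t/v]\to\exists v\psi$, let $b\sim_v a$ have $b(v)=t^a$. Then $\psi[t/v][a]\approx\psi[b]$, so (R) and (C4) apply. Thus $J_0(x+1)$.

Solovay's shortening of cuts \cite[Section 3]{Pud98} now gives $J\subseteq J_0$ satisfying (a), and (b) follows from (i) and (ii). To prove $J(\num k)$, follow the construction of the binary numeral. Finally, let $\theta(e,a,i)$ be $T(e[a])\leftrightarrow i=1$. Then $J(u)$ implies $\Comp(\theta,u)$ for every string $u$, so Lemma \ref{lem:tarski} gives the last assertion.
\end{proof}

We also use the standard fact that, for each fixed $\La$-formula $\psi$, the three theories prove $\forall\bar x\,(T\psi(\num{\bar x})\leftrightarrow\psi(\bar x))$. It follows by finitely many unfoldings of the axioms.

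\subsection{Quadratic speed-up of $\FS$ over $\PA$}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Long proofs.} The depth of $\kappa_k$ does not depend on $k$. Fix $h$ bounding this depth and the depths of all fixed axioms, and so large that $\PA_h$ proves $\B_0$ and $\mathsf{I}\Sigma_1$. Suppose $\kappa_k$ has a proof of length $n$ in $\PA$, $\CT[\PA]$ or $\KF[\PA]$. By Lemma \ref{lem:depth} and Proposition \ref{prop:cons}, it is provable in $\PA_j$ with $j=\lfloor h+c\sqrt n\rfloor$. If $j\le k$, then $\PA_k$ proves its own consistency, contrary to Gödel's second theorem. Hence $h+c\sqrt n>k$, and $n=\Omega(k^2)$.

\smallskip\noindent\emph{Short proofs.} Lemma \ref{lem:refl}, applied to the sentence $0\ne0$, gives a template
\begin{equation}\label{eq:con}
\Comp(F,u)\wedge|u|>x+d_0\to\Con(\PA_x).
\end{equation}
Only finitely many nonlogical axioms are used in this template, in Lemma \ref{lem:sat}, and in Lemma \ref{lem:comp} for verifying inequalities $|u|>x+d_0$. Let $I(F)$ be the conjunction of their universal closures, and put
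\[ \iota_k=I(\Sat_{k+d_0+1}). \]
This arithmetical sentence has three properties.
\begin{enumerate}
\item It has a $\PA$-proof of length $\Ot(k)$, being a conjunction of $O(1)$ closures of axioms, each of length $\Ot(k)$ and with $O(1)$ parameters.
\item It can be computed from $k$ in time $\Ot(k)$. Let $M$ be a machine that accepts $(k,y)$ just when it has computed $\iota_k$ and found it equal to $y$.
\item For a constant $e$ and all $k\ge2$, the implication $\iota_k\to\kappa_k$ has a purely logical proof of length at most $k^e$. To obtain it, combine \eqref{eq:con}, Lemmas \ref{lem:comp} and \ref{lem:sat}, and the deduction theorem.
\end{enumerate}
The construction in (3) is verifiable in $\Sot$ with $k$ in unary (Section \ref{app:s12}). So $\PA$ proves (3) with $k$ as a variable.

Reason in $\CT[\PA]$. If $x\ge2$ and $J(x)$, then $J(x^e)$. By (3) and Lemma \ref{lem:cut}(b), $T\iota_x$ then implies $T\kappa_x$, and hence $\Con(\PA_x)$. Thus there is one fixed $\CT[\PA]$-proof of
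\begin{equation}\label{eq:fixed}
\forall x,y\,\bigl(x\ge2\wedge J(x)\wedge\Acc_M(x,y)\wedge Ty\to\Con(\PA_x)\bigr).
\end{equation}
Instantiate \eqref{eq:fixed} with $\num k$ and $\qcr{\iota_k}$. The first two hypotheses have proofs of length polynomial in $\log k$. The third has a proof of length $\Ot(k)$, by (2) and Lemma \ref{lem:comp}. The fourth follows from (1) by a single application of NEC, at cost $\Ot(k)$. This is the required proof of $\kappa_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The upper bounds come from Theorem \ref{thm:upper}. The two theorems together give $\|\kappa_k\|_{\PA}=k^{2+o(1)}$. For $\CT$ and $\KF$, take $k=n^{1/2-o(1)}$ with $\|\kappa_k\|_{\PA}\le n$. For $\FS$, take $k=n^{1-o(1)}$ with $\|\kappa_k\|_{\FS[\PA]}\le n$.
\end{proof}

\subsection{Provable induction is not enough}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $A\supseteq\B_0$ be a finite fragment of $\PA$ large enough for Lemma \ref{lem:cut} and the diagonal lemma. As in the finite form of Gödel's theorem \cite{Pud86}, choose $\gamma(y,x)$ that is $A$-provably equivalent to
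\begin{center}
``the implication $y\to\gamma(\num y,\num x)$ has no purely logical proof of length at most $x$''.
\end{center}
Then $\Th[A]$ proves $\gamma(y,x)$ whenever $y$ is an $\La$-sentence, $Ty$ and $J(x)$. For otherwise such a proof exists, Lemma \ref{lem:cut}(b) gives $T\gamma(\num y,\num x)$, and $\gamma(y,x)$ holds after all.

Let $\eta_1,\eta_2,\dots$ be a polynomial-time enumeration of the closures of the induction axioms. Let $\sigma_0$ be the conjunction of $A$, and define
\[ N_j=2^{|\sigma_j|},\qquad \beta_{j+1}=\eta_{j+1}\wedge(S^{N_j}0=S^{N_j}0),\qquad \sigma_{j+1}=\sigma_j\wedge\beta_{j+1}. \]
The set $\B=\{\sigma_0,\beta_1,\beta_2,\dots\}$ axiomatizes the theorems of $\PA$. It is decidable in polynomial time: generate its members until $N_j$ exceeds the length of the input.

Put $\gamma_j=\gamma(\qcr{\sigma_j},\num{N_j})$. By Lemma \ref{lem:cut}, both $T\qcr{\sigma_j}$ and $J(\num{N_j})$ have $\Th[\B]$-proofs of length polynomial in $|\sigma_j|$. Hence so does $\gamma_j$. By conservativity, $\gamma_j$ is a theorem of $\PA$, and so it is true.

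A $\B$-proof of $\gamma_j$ of length $\ell<N_j$ can use only the axioms $\sigma_0,\beta_1,\dots,\beta_j$. The deduction theorem turns it into a purely logical proof of $\sigma_j\to\gamma_j$ of length $(\ell+|\sigma_j|)^{O(1)}$. Since $\gamma_j$ is true, this length exceeds $N_j$. Therefore every $\B$-proof of $\gamma_j$ has length $2^{\Omega(|\sigma_j|)}$.
\end{proof}

\section{Open Questions}\label{sec:open}

\noindent\textbf{Question 1.} Can the term $|\phi|^2$ be removed for $\CT[\PA]$ and $\KF[\PA]$? By Theorem \ref{thm:upper}, a speed-up of order $n^{1+\varepsilon}$ could occur only for sentences longer than the square root of the length of their proofs.

\medskip\noindent\textbf{Question 2.} Can the logarithmic factors be removed? In particular, is the worst-case cost of eliminating truth from $\FS[\PA]$ exactly $\Theta(n^2)$?

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:comp}}\label{app:comp}

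Let $\Cat(x,y,z)$ say that $x,y,z$ are strings and $z$ is the concatenation of $x$ and $y$. For a string $u$, let $E_u$ be the sentence
\[ \forall z\,\bigl(z\text{ is a string}\to\Cat(\qcr u,z,u[z])\bigr). \]
It has a fixed proof when $|u|\le1$. From $E_u$ and $E_v$ we get, for any string $z$,
\[ \Cat(\qcr u,\qcr v,\qcr{uv}),\qquad\Cat(\qcr v,z,v[z]),\qquad\Cat(\qcr u,v[z],(uv)[z]). \]
Associativity then gives $E_{uv}$, in $O(1)$ lines of length $O(|uv|)$. By repeated halving, $E_u$ has a proof of length $O(|u|\log|u|)$. So every true fact $\Cat(\qcr u,\qcr v,\qcr{uv})$ about strings of length $O(s)$ has a proof of length $O(s\log s)$.

In one step, $M$ reads the top of each stack or finds it empty, changes state, and pushes or pops at most one symbol on each stack. Consider a segment of $s$ steps of the computation, from state $q$ to state $q'$. Call stack $i$ \emph{open} if it holds at least $s$ symbols at the start of the segment. Let $u_i$ be its top $s$ symbols in that case, and its whole contents otherwise. The segment replaces $u_i$ by a string $v_i$ of length at most $2s$, and it does not look beneath $u_i$ on an open stack. Attach to the segment the following sentence of length $O(s)$:
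\begin{quote}
For all strings $z_i$, where $z_i$ is empty if stack $i$ is not open, $M$ passes in some number of steps from state $q$ with stacks $u_iz_i$ to state $q'$ with stacks $v_iz_i$.
\end{quote}

For $s=1$ there are only finitely many such sentences, and each is provable. For $s>1$, split the segment into halves. A stack that is open for the whole segment is open for both halves. For each half, its strings $u_i,v_i$ extend, by a common suffix, to the strings that the whole segment holds above $z_i$ at the corresponding two moments. This suffix is empty if the stack is not open for that half.

Hence the sentence for the whole segment follows from those for the halves and $O(1)$ concatenation facts about strings of length $O(s)$. There is one template for each choice of states and open stacks. The total length satisfies
\[ \ell(s)\le\ell(\lfloor s/2\rfloor)+\ell(\lceil s/2\rceil)+O(s\log s), \]
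so $\ell(s)=O(s\log^2s)$. Let $M$ idle after accepting, and take the segment of the first $t$ steps. No stack is open for it, and its sentence implies $\Acc_M(\qcr{\bar w})$. \qed

\subsection{Checking syntax in quasi-linear time}\label{app:syntax}

On input of length $n$, merge sort takes time $\Ot(n)$. Within the same time, a stack and binary counters parse the input and find the end and the depth of every subexpression. Sorting the occurrences of variables and the scopes of quantifiers, by variable and then by position, identifies the free occurrences.

To match a line against one of the finitely many schemes, read off the substituted formulae, variables and terms, and compare. For a core scheme, $\theta$ is read off at the occurrence of $P(\bar x)$. An identity $\chi=\theta[\bar t/\bar x]$ is tested by scanning $\theta$ and $\chi$ in parallel. To exclude capture, collect the variables of the quantifiers that have a free $x_i$ in their scope, and compare them with the variables of $t_i$ by sorting. The conditions on parameters are checked likewise.

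Every rule other than modus ponens determines its premise from its conclusion, with at most a linear increase in length. Sort the lines together with these candidate premises and with the antecedents of the lines that are implications. These strings have total length $O(n)$, and sorting finds the first line equal to each. A second sort, by consequents, finds for each line the earliest point at which modus ponens yields it. Thus all lines are classified in time $\Ot(n)$.

\subsection{Proof of Lemma \ref{lem:tarski}}\label{app:tarski}

Fix a balanced binary tree whose leaves are the variables of $\sigma$. For a set $X$ of these variables, let $H_X(a)$ be the conjunction along this tree that has $a(\qcr v)=v$ at the leaves $v\in X$ and $0=0$ at the other leaves. It has length $\Ot(|\sigma|)$.

For $Y\subseteq X$, the implication $H_X(a)\to H_Y(a)$ has a proof of length $\Ot(|\sigma|)$. Prove it at the leaves and combine upwards, through logarithmically many levels. The same bound holds for extracting a single conjunct and for proving $H_\varnothing(a)$. For $v\notin X$, the same method proves
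\begin{equation}\label{eq:update}
b\sim_{\qcr v}a\ \wedge\ b(\qcr v)=v\ \wedge\ H_X(a)\ \to\ H_{X\cup\{v\}}(b)
\end{equation}
with length $\Ot(|\sigma||v|)$. Here Lemma \ref{lem:comp} supplies, at each leaf, the fact that the two variables are distinct. Summed over all quantifier occurrences in $\sigma$, these proofs have length $\Ot(|\sigma|^2)$.

Working upwards through the subterms $t$ and subformulae $\psi$ of $\sigma$, we derive, for all assignments $a$,
\begin{align*}
H_{\mathrm{FV}(t)}(a)&\to\qcr t^{\,a}=t,\\
\Comp(\theta,\qcr{1^d})\wedge H_{\mathrm{FV}(\psi)}(a)&\to\bigl(\theta(\qcr\psi,a,1)\leftrightarrow\psi\bigr).
\end{align*}
Each step needs a syntactic fact saying how the expression is built from its immediate constituents and, for a formula, that its depth is less than $d$. This costs $\Ot(|\sigma|+d)$ by Lemma \ref{lem:comp}. For terms, atoms and connectives, one template and the implications between the formulae $H_X$ complete the step.

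For $\exists v\psi$, put $X=\mathrm{FV}(\exists v\psi)$ and assume $H_X(a)$. If $\theta(\qcr\psi,b,1)$ for some $b\sim_{\qcr v}a$, let $v=b(\qcr v)$. Then \eqref{eq:update} and the previous equivalence give $\psi$, and so $\exists v\psi$. Conversely, if $\psi$ holds of $v$, choose $b\sim_{\qcr v}a$ with $b(\qcr v)=v$, and obtain $\theta(\qcr\psi,b,1)$ in the same way. The variable $v$ is not free in $H_X(a)$, so it can be discharged. This argument takes $O(1)$ further lines.

There are at most $|\sigma|$ steps, and each costs $\Ot(|\sigma|+d)$ apart from \eqref{eq:update}. At the last step the set of free variables is empty, and the lemma follows. \qed

\subsection{Verification in $\Sot$}\label{app:s12}

Recall that $\Sot$ defines all polynomial-time functions and proves length induction for polynomial-time predicates \cite{Buss86}. Each construction in Lemmas \ref{lem:comp}, \ref{lem:sat} and \ref{lem:tarski} and in Section \ref{sec:reduction} runs through an explicit list of polynomially many items. These are pieces of a string, segments of a computation, levels $j<d$, subexpressions of $\sigma$ paired with nodes of the tree of variables, or the axioms $\alpha_i$. For each item it appends a bounded number of template instances and logical inferences, of explicitly polynomial length.

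The invariant is that the sequence written so far is a derivation from the permitted axioms, containing the formula attached to every item already processed. This is a polynomial-time predicate. Its preservation uses only the following facts, all provable in $\Sot$:
\begin{itemize}
\item substitution into a fixed derivation, with variables renamed apart, yields a derivation;
\item syntactic identities such as $(uv)[z]=u[v[z]]$;
\item $s$ steps of a machine depend only on, and alter only, the top $s$ symbols of each stack;
\item the machines of Section \ref{app:syntax} accept the correct inputs within polynomial time.
\end{itemize}
The last fact is proved by length induction on the usual polynomial-time invariants for parsing and merge sort. The polynomial-time deduction theorem used for Theorem \ref{thm:lower} is verified line by line in the same way.

Cut elimination, Lemma \ref{lem:depth} and Proposition \ref{prop:cons} are not carried out by $f$, and $\Sot$ need not prove them. They occur only inside the template \eqref{eq:template}. That template is a single standard finite derivation, whose correctness $\Sot$ verifies by computation. This completes the proof of Theorem \ref{thm:upper}. \qed

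\begin{thebibliography}{99}
\bibitem{Buss86} S.~Buss, \emph{Bounded Arithmetic}, Bibliopolis, 1986.
\bibitem{Buss98} S.~Buss, An introduction to proof theory, in \emph{Handbook of Proof Theory}, Elsevier, 1998, 1--78.
\bibitem{Cantini} A.~Cantini, Notes on formal theories of truth, \emph{Z. Math. Logik Grundlag. Math.} 35 (1989), 97--130.
\bibitem{Ena} A.~Enayat, Tarskian truth theories over set theory, arXiv:2604.03825, 2026.
\bibitem{ELW} A.~Enayat, M.~Łełyk and B.~Wcisło, Truth and feasible reducibility, \emph{J. Symbolic Logic} 85 (2020), 367--421. Section and question labels refer to arXiv:1902.00392.
\bibitem{EV} A.~Enayat and A.~Visser, New constructions of satisfaction classes, in \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.
\bibitem{Fischer} M.~Fischer, Truth and speed-up, \emph{Rev. Symbolic Logic} 7 (2014), 319--340.
\bibitem{Halbach} V.~Halbach, \emph{Axiomatic Theories of Truth}, Cambridge University Press, 2011.
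\bibitem{KKL} H.~Kotlarski, S.~Krajewski and A.~Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canad. Math. Bull.} 24 (1981), 283--293.
\bibitem{Kra} J.~Krajíček, On the number of steps in proofs, \emph{Ann. Pure Appl. Logic} 41 (1989), 153--178.
\bibitem{Leigh} G.~Leigh, Conservativity for theories of compositional truth via cut elimination, \emph{J. Symbolic Logic} 80 (2015), 845--865.
\bibitem{Pud86} P.~Pudlák, On the length of proofs of finitistic consistency statements in first order theories, in \emph{Logic Colloquium '84}, North-Holland, 1986, 165--196.
\bibitem{Pud87} P.~Pudlák, Improved bounds to the length of proofs of finitistic consistency statements, \emph{Contemp. Math.} 65 (1987), 309--331.
\bibitem{Pud98} P.~Pudlák, The lengths of proofs, in \emph{Handbook of Proof Theory}, Elsevier, 1998, 547--637.
\bibitem{Simpson} S.~Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
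\end{thebibliography}

\end{document}
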